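\documentclass[onecolumn,amsmath,amssymb,prb]{revtex4}
\begin{document}

\title{Sharp asymptotics of inelastic tunneling through a disordered barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean probability of phonon-assisted tunneling through a rectangular
barrier of length $L$, with identical point impurities at random positions, is
determined by matching upper and lower bounds. For a small concentration $c$
and one phonon event it equals $\exp[-\Phi(c^2L)/c]$ at all thicknesses, with
an explicit function $\Phi$ and an error $O((1+c^2L)|\ln c|)$ in the exponent.
The earlier estimate $2\sqrt{L|\ln c|}+cL$ of this exponent is correct to
leading order only for $\ln L\ll|\ln c|$. Repeated scattering on the
impurities is then included to all orders through dephasing probes. The
resonant transparency is found up to a constant factor for every fixed number
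of impurities. After averaging over that number, three regimes of the
scattering rate appear for $L\ll c^{-2}$. The energy interval in which
inelastic tunneling exponentially exceeds elastic tunneling is also obtained.
\end{abstract}
\maketitle

\section{Introduction}

A doped insulating layer conducts mainly at the rare places where impurities
help an electron across. One impurity in the middle of the layer makes it
transparent, but only in an exponentially narrow range of energies around the
impurity level $E_0$. A chain of impurities widens this range at the price of
being less probable. A phonon allows an electron of another energy to use the
chain, while further phonons destroy the coherence on which the resonance
relies. The mean transparency results from the competition of these effects.

Resonant chains of identical centers and their phase volume were found by
Lifshitz and Kirpichenkov \cite{LK,LGP}. Levchenko \cite{Lev} added phonon
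scattering to their transfer matrix method. He treated one and two centers,
estimated the energy interval where the inelastic channel prevails, and
proposed for a Poisson ensemble the rough estimate
\begin{equation}\label{old}
-\ln\langle\mathcal T\rangle\sim
2\sqrt{L|\ln c|}+cL+(\hbar\omega/T)\sqrt{L/|\ln c|}.
\end{equation}
Here lengths are measured in localization radii, $\hbar\omega$ is the phonon
energy and $T$ is the temperature.

For elastic tunneling, Marchenko and Pastur \cite{MP} obtained a convergent
low-concentration expansion of the decay rate of the mean transparency for
nonresonant scattering. With Molchanov \cite{MMP} they related this rate to
the moment of order $-1$ of the wave amplitude and found some of its
asymptotics. Barriers with Gaussian disorder were studied in
Refs.~\cite{FPY,Luck}, and the moment problem for random point scatterers in
Ref.~\cite{Texier}. Inelastic tunneling through one level is well understood
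\cite{GS,WJW}. For many levels there are optimal-chain and percolation
theories of fully incoherent hopping \cite{PH,Kurk,GM,RR}. Partial coherence
has been studied with dephasing probes \cite{But,DP} and, recently, with
monitored dynamics \cite{STB}, for long disordered chains largely numerically.

The aim of this work is to prove two-sided asymptotics in the resonant
inelastic problem. A chosen family of chains gives only a lower bound on the
mean, so the essential step is to bound the contribution of all
configurations. The main results are Eq.~(\ref{main}), which replaces
Eq.~(\ref{old}) at every thickness, and Eqs.~(\ref{fixedN}) and
(\ref{cross}), which describe the passage from coherent to sequential
tunneling. The energy interval is given by Eq.~(\ref{edge}). No novelty is
claimed for the purely elastic exponents met along the way, which may overlap
with Refs.~\cite{LK,LGP,MMP}.

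\section{Formalism}

We put $\hbar=2m=k_B=1$ and take the localization radius of one center as the
unit of length. The Hamiltonian is
\begin{equation}
\hat H=-\frac{d^2}{dx^2}+U\theta(x)\theta(L-x)-2\sum_{j=1}^N\delta(x-z_j),
\qquad U>1,
\end{equation}
so that $E_0=U-1$. All energies belong to a fixed closed interval
$I\subset(0,U)$ with $E_0$ in its interior. We write
\[
k=\sqrt E,\qquad \kappa=\sqrt{U-E},\qquad \epsilon=\kappa-1,\qquad
\Lambda=|\ln c|.
\]
The gaps are $t_j=z_{j+1}-z_j$, where $0=z_0<z_1<\dots<z_{N+1}=L$. With
$d\Gamma_N=dz_1\cdots dz_N$, the averages at fixed $N$ and over the Poisson
ensemble are
\[
\langle\,\cdot\,\rangle_N=\frac{N!}{L^N}\int\cdot\;d\Gamma_N,\qquad
\langle\,\cdot\,\rangle=e^{-cL}\sum_{N\ge0}c^N\int\cdot\;d\Gamma_N .
\]
Throughout, $c$ is below a small constant and $L$ is above a large one.
Constants $C$ depend only on $U$, $I$ and the quantities declared fixed. The
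sign $\asymp$ means equality up to such constants on both sides.

Phonons enter in two ways. First, the incident electron passes from the energy
$E$ to $E'$ and then tunnels. As in Ref.~\cite{Lev}, this is described by
\begin{equation}\label{Tin}
\mathcal T_{\rm in}(E)=\int_I W(E,E')\,\mathcal T(E')\,dE',\qquad
W=J(\omega)\left[\frac1{e^{\omega/T}-1}+\theta(E-E')\right],
\end{equation}
where $\omega=|E-E'|$. We assume $0<T\le1$ and a fixed continuous $J$ with
$0<J(\omega)\le C\omega$ for $\omega>0$. Writing $x_+=\max(x,0)$, we have
\begin{equation}\label{W}
J(\omega)\,e^{-(E'-E)_+/T}\le W\le C\,e^{-(E'-E)_+/T}.
\end{equation}
Up to constants, Eq.~(\ref{Tin}) is the golden rule for locally correlated
phonons in a contact layer $-d<x<0$. Indeed, the overlap of the initial and
final densities there is
$\mathcal T(E')\int_{-d}^0|e^{ikx}+re^{-ikx}|^2dx$, and this integral is
$\asymp1$ for every reflection amplitude $|r|\le1$.

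Second, the electron may scatter again on the centers. Ref.~\cite{Lev}
represents this by a change of $\kappa$ at each center. That is equivalent to
a static staircase potential and preserves the phase. We use instead the probe
model of quasi-elastic scattering \cite{But,DP}. The strength of each center
is multiplied by $\lambda=1+i\eta$, and the absorbed flux is re-emitted
incoherently at the same point and energy. We take $\eta\ge0$ below a small
constant and put $w=\ln(1/\eta)$.

Explicitly, let $u_L$ and $u_R$ be the solutions equal to $e^{-ikx}$ for $x<0$
and to $e^{ik(x-L)}$ for $x>L$, respectively, and let $\mathcal D$ be their
Wronskian. The transmission between terminals $i<l$ is
\begin{equation}\label{Til}
\mathcal T_{il}=\frac{4p_iq_l}{|\mathcal D|^2},\qquad
p_i=g_i|u_L(z_i)|^2,\qquad q_l=g_l|u_R(z_l)|^2,
\end{equation}
with $g_0=g_{N+1}=k$ and all other $g_j=2\eta$. The transparency
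$\mathcal T_\eta$ is the current through this network of conductances when
$\mu_0=1$, $\mu_{N+1}=0$, and the other potentials $\mu_j$ are such that the
probes draw no current. At $\eta=0$ it is the elastic transparency
$\mathcal T_0$. A constant $\eta$ is meaningful only near the level, so for
$\eta>0$ we study the resonant part of Eq.~(\ref{Tin}). At fixed $T$ and
$E\ne E_0$ it equals, up to constants,
\begin{equation}
\mathcal R_\eta=\int_{|\epsilon|\le1/L}\mathcal T_\eta(E')\,dE'.
\end{equation}
In this window $e^{\kappa t}$ and $e^t$ differ by at most a factor $e$ for
all $t\le L$.

Inside the barrier put $\psi=\psi_++\psi_-$ and
$\psi'=\kappa(\psi_+-\psi_-)$. The vector $(\psi_+,\psi_-)$ is carried from
$0$ to $L$ by $\hat S=\hat G(t_N)\hat B\cdots\hat B\hat G(t_0)$, where
\begin{equation}
\hat G(t)=\begin{pmatrix}e^{\kappa t}&0\\0&e^{-\kappa t}\end{pmatrix},\qquad
\hat B=\frac1\kappa\begin{pmatrix}\kappa-\lambda&-\lambda\\
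\lambda&\kappa+\lambda\end{pmatrix}.
\end{equation}
In the basis $(\psi,\psi'/k)$ one has the usual formula
$\mathcal T_0=4/(2+\mathrm{tr}\,\hat S^\dagger\hat S)$. Also
$\mathcal T_\eta\ge\mathcal T_{0,N+1}$ and $|\mathcal D|\le C\|\hat S\|$.
Hence
\begin{equation}\label{norm}
\mathcal T_0\asymp\|\hat S\|^{-2},\qquad
\mathcal T_\eta\ge C^{-1}\|\hat S\|^{-2}.
\end{equation}

The answers involve the function $\nu(y,b)>-b$ defined, for $y,b>0$, by
\begin{equation}\label{nu}
b\int_0^ye^{\nu t}dt=1,\qquad\text{that is,}\qquad
y=\frac1\nu\ln\Big(1+\frac\nu b\Big)=\int_0^1\frac{dv}{b+v\nu}.
\end{equation}
It decreases in both arguments. Put $\mathcal F(b)=\min_y[y+L\nu(y,b)]$. As a
function of $\nu$ the bracket is strictly convex. At its minimum
$L=\int_0^1v(b+v\nu)^{-2}dv$ and $\mathcal F'(b)=-\int_0^1(b+v\nu)^{-2}dv$.
Splitting the last integral at $v=1/2$ gives the first of the bounds
\begin{equation}\label{F}
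|\mathcal F'(b)|\le2b^{-2}+2L,\qquad \mathcal F(b)\le1/b,\qquad
y_*\le1/b+bL,
\end{equation}
where $y_*$ is the minimizer. The second follows by taking $\nu=0$, and the
third from the second and $\nu>-b$. We now derive four estimates.

\medskip
\emph{Upper bound for coherent propagation.}
Let $|\sigma|\le\sigma_0$ with $\sigma_0<1$ fixed, and let
$y=(-\ln|\epsilon|)_+$. With constants independent of $N$,
\begin{equation}\label{momN}
\int\mathcal T_0\,d\Gamma_N\le Ce^{-\kappa\sigma L}\,\mathcal I^N,\qquad
\mathcal I=C_0+\frac12\int_0^{y+C_0}e^{\sigma u}du .
\end{equation}
Consequently, whenever $c\mathcal I<1$,
\begin{equation}\label{mom}
\langle\mathcal T_0\rangle\le\frac{C\,e^{-(c+\kappa\sigma)L}}{1-c\mathcal I}.
\end{equation}

To prove this we use a moment of order $-1$, as in Ref.~\cite{MMP}. We split
it into two fractional powers, which makes the resonances integrable as in the
method of Ref.~\cite{AM}. Let
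\[
f=|\psi_+|^{-\alpha}|\psi_-|^{-\beta},\qquad
\alpha=\frac{1+\sigma}2,\qquad\beta=\frac{1-\sigma}2,
\]
and start from the vector $(1,1)$ at $x=0$. Then
$f(L)\ge(\sqrt2\|\hat S\|)^{-1}$. Since $\|\hat S\|\ge1$, Eq.~(\ref{norm})
gives $\mathcal T_0\le Cf(L)$.

A gap $t$ multiplies $f$ by $e^{-\kappa\sigma t}$, and it multiplies the ratio
$r=\psi_+/\psi_-$ by $e^{2\kappa t}$. A center reached with ratio $r$
multiplies $f$ by $\kappa K(r)$, where
\[
K(r)=|r|^\sigma\,\Big|1+\frac{\kappa+1}r\Big|^{-\beta}|1-\epsilon r|^{-\alpha}.
\]
Thus $f(L)=e^{-\kappa\sigma L}\prod_j\kappa K(r_j)$. Integrate the product
over $t_{N-1},\dots,t_0$ in this order, extending each range to $(0,\infty)$.
Because $\kappa\,dt_{j-1}=\frac12d\ln|r_j|$, each integration contributes at
most $\frac12\max_\pm\int_{-\infty}^\infty K(\pm e^u)\,du$.

It remains to compare this number with $\mathcal I$. The two singularities of
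$K$ are integrable and are separated by $\kappa^2/|\epsilon|$. The tails decay
as $e^{\alpha u}$ and $|\epsilon|^{-\alpha}e^{-\beta u}$. So the integral is
bounded when $y$ is bounded. For large $y$ write
$K=e^{\sigma u}\phi_1(u)\phi_2(u-y)$, with
$\phi_1(u)=|1\pm(\kappa+1)e^{-u}|^{-\beta}$ and
$\phi_2(u)=|1\pm e^u|^{-\alpha}$. For either sign,
\[
\int e^{\sigma u}|\phi_1(u)-\theta(u)|\,du\le C,\qquad
\int e^{\sigma u}|\phi_2(u)-\theta(-u)|\,du\le C.
\]
Moreover $\phi_2(u-y)=1+O(e^{u-y})$ for $u<y/2$, and $\phi_1(u)=1+O(e^{-u})$
for $u>y/2$. Therefore
$\int K\,du\le\int_0^ye^{\sigma u}du+C(1+e^{\sigma y})$. The term
$Ce^{\sigma y}$ is bounded if $\sigma\le0$. If $\sigma>0$ it is absorbed by
the shift $y\to y+C_0$. This proves Eq.~(\ref{momN}).

\medskip
\emph{Lower bound from resonant chains.}
Put $D=2\Lambda$ and $b_1=\frac c2e^{-cD/2}$. If $y\ge3D+1$, $L\ge D+1$ and
$|\epsilon|,\eta\le e^{-y}$, then
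\begin{equation}\label{chain}
\langle\mathcal T_\eta\rangle\ge C^{-1}c^2
\exp\big\{-L\,[c+\nu(y-2D,b_1)+Cc^2]-cy\big\}.
\end{equation}

We use the chains of Ref.~\cite{LK}, regarded as rows of cells with one center
in the middle of each. A cell of length $t$ has the matrix
\begin{equation}\label{cell}
\hat G(t/2)\hat B\hat G(t/2)=\frac1\kappa
\begin{pmatrix}(\epsilon-i\eta)e^{\kappa t}&-\lambda\\
\lambda&(\kappa+\lambda)e^{-\kappa t}\end{pmatrix}.
\end{equation}
For $D\le t\le t_m:=y-D$ this differs from a rotation by $O(c^2)$. Lay such
cells side by side from $x=0$, with total length in $[L-1,L]$. There are at
most $L$ of them, so $\|\hat S\|\le Ce^{Cc^2L}$. The map from the cell lengths
to the $z_j$ is triangular with Jacobian $2^{-N}$. The probability of these
configurations is therefore $e^{-cL}Z$, where $Z$ is the total weight of the
admissible sequences of lengths. Each length carries the measure $b\,dt$ with
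$b=c/2$.

Choose $\tilde\nu$ so that $be^{\tilde\nu t}$ is a probability density on
$[D,t_m]$. Comparison with Eq.~(\ref{nu}) gives
$-b<\tilde\nu\le\nu(y-2D,b_1)$. Draw lengths from this density until the
remaining length $L'$ is at most $t_m+D+1$. Then $D+1\le L'\le2t_m$. The total
weight of these stopped sequences is the expectation of
$e^{-\tilde\nu(L-L')}$, which is at least $e^{-\tilde\nu L-cy}$. If
$L'\le t_m$, complete the sequence by one cell in $[L'-1,L']$. Otherwise use
two cells in $[(L'-1)/2,L'/2]$, which is allowed since $t_m\ge2D+1$. Either
completion has weight at least $b^2/4$. With Eq.~(\ref{norm}) this proves
Eq.~(\ref{chain}).

\medskip
\emph{Reduction of the probe network to its weakest gap.}
Put $P_j=\sum_{i\le j}p_i$, $Q_j=\sum_{l>j}q_l$ and
$\tau_j=4P_jQ_j/|\mathcal D|^2$. For every configuration and energy,
\begin{equation}\label{cut}
\Big(\sum_{j=0}^N\tau_j^{-1}\Big)^{-1}\le\mathcal T_\eta\le\min_j\tau_j .
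\end{equation}

For $\eta=0$ all $\tau_j$ equal $\mathcal T_0$, so let $\eta>0$. Define
$\mu^L_j=\sum_{i\le j}p_i\mu_i/P_j$ and $\mu^R_j=\sum_{l>j}q_l\mu_l/Q_j$. By
Eq.~(\ref{Til}), the current across gap $j$ is
$\mathcal T_\eta=\tau_j(\mu^L_j-\mu^R_j)>0$. All potentials lie in $[0,1]$,
which gives the upper bound.

The condition at probe $j$ reads
$q_jP_{j-1}(\mu^L_{j-1}-\mu_j)=p_jQ_j(\mu_j-\mu^R_j)$. The number $\mu^L_j$
lies between $\mu^L_{j-1}$ and $\mu_j$, and $\mu^R_{j-1}$ lies between $\mu_j$
and $\mu^R_j$. If the two sides of the condition were nonpositive, we would
get $\mu^L_j\le\mu_j\le\mu^R_j$, contrary to the sign of the current. Hence
they are positive, and $\mu^L_j\ge\mu_j\ge\mu^R_{j-1}$. It follows that
\[
\mathcal T_\eta\sum_{j=0}^N\tau_j^{-1}
=1+\sum_{j=1}^N(\mu^L_j-\mu^R_{j-1})\ge1,
\]
which is the lower bound.

To evaluate $\tau_j$, let $\rho_L=\psi_-/\psi_+$ for $u_L$ at the left end of
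the gap, and $\rho_R=\psi_+/\psi_-$ for $u_R$ at its right end. The jump
conditions show that $P_j$ is the flux
$-\mathrm{Im}(\bar u_Lu_L')=2\kappa|\psi_+|^2\,\mathrm{Im}\rho_L$. The mirror
formula holds for $Q_j$. Computing $\mathcal D$ in the same gap, we obtain
\begin{equation}\label{tau}
\tau_j=\frac{4e^{-2\kappa t_j}\,\mathrm{Im}\rho_L\,\mathrm{Im}\rho_R}
{|1-\rho_L\rho_Re^{-2\kappa t_j}|^2}\le1 .
\end{equation}
The inequality follows from
$|1-ab|^2-|1-a\bar b|^2=4\,\mathrm{Im}\,a\;\mathrm{Im}\,b$. At a lead
$\rho=(\kappa+ik)/(\kappa-ik)$, so that $|\rho|=1$ and
$\mathrm{Im}\rho\asymp1$.

\medskip
\emph{Bounds for a given configuration.}
Define
\[
\chi(t)=\max(t,\,2t-w),\qquad
X=\max\{2t_0,\chi(t_1),\dots,\chi(t_{N-1}),2t_N\},\qquad Y=\max_jt_j .
\]
Every configuration satisfies
\begin{equation}\label{gap}
\frac{\eta^2e^{-2Y}}{C(L+N)^6}\le\mathcal R_\eta\le Ce^{-X}.
\end{equation}
Call a configuration with $N\ge1$ sequential if
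$2t_0,t_1,\dots,t_{N-1},2t_N$ are all at least $w+C_1$, where $C_1$ is a large
constant. For such configurations the upper bound is nearly attained:
\begin{equation}\label{seq}
\mathcal R_\eta\ge\frac{\min(1,1/\eta L)}{C(N+1)}\,e^{-X}.
\end{equation}

We begin with the upper bound. The function
$h=(1+\rho_L)/2\kappa=(\kappa+u_L'/u_L)^{-1}$ is analytic for
$\mathrm{Im}E>0$, where both $\kappa$ and $u_L'/u_L$ have negative imaginary
parts. Hence $\mathrm{Im}\,h>0$, and
$|h(E_0+i)|\le|\mathrm{Im}\sqrt{1-i}|^{-1}$ for any configuration. The
boundary integral over $I$ of a positive harmonic function is at most $C$
times its value at $E_0+i$. Apply this to $\mathrm{Im}\,h$. Following the
standard proof of Kolmogorov's weak-type inequality, apply it also to
$\mathrm{Re}[h/(h+is)]$, which is at least $1/2$ where $|h|\ge s$. This gives,
for $\rho_L$ and by symmetry for $\rho_R$,
\begin{equation}\label{weak}
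\int_I\mathrm{Im}\rho\;dE\le C,\qquad
\mathrm{meas}\{E\in I:|\rho|>s\}\le C/s .
\end{equation}

Consider an interior gap $t$. The energies with
$\max(|\rho_L|,|\rho_R|)>e^t/4$ have measure at most $Ce^{-t}$, and there we
use $\tau\le1$. Elsewhere in the window
$\tau\le Ce^{-2t}\,\mathrm{Im}\rho_L\,\mathrm{Im}\rho_R
\le Ce^{-t}\,\mathrm{Im}\rho_L$. Thus $\int\tau\,dE\le Ce^{-t}$. The adjacent
probes give in addition $|\mathrm{Im}(u'/u)|\ge2\eta$, so that
$|\rho_{L,R}|\le C/\eta$. For $t\ge w+C$ the exceptional set is therefore
empty, and $\int\tau\,dE\le Ce^{-2t}/\eta$. Together these bounds give
$Ce^{-\chi(t)}$. For an end gap one of the $|\rho|$ equals $1$. Taking the
threshold $e^{2t}/16$ for the other gives $Ce^{-2t}$. By Eq.~(\ref{cut}),
$\mathcal R_\eta\le Ce^{-X}$.

For the lower bound in Eq.~(\ref{gap}), note that $|u_L|^2$ is convex in each
gap. Hence $|u_L|^2\le CP_j/\eta$ on $[0,z_j]$. Integration of the
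Schr\"odinger equation then gives $|u_L'(z_j+0)|^2\le C(L+N)^2P_j/\eta$. With
the mirror bounds for $u_R$ we get
$|\mathcal D|^2\le C(L+N)^4e^{2t_j}P_jQ_j/\eta^2$. Insert this in
Eq.~(\ref{cut}) and integrate over the window, whose width is $\asymp1/L$.

For Eq.~(\ref{seq}), take $|\epsilon|\le\min(\eta,1/L)$. A center acts as
\[
\rho\mapsto\frac{\lambda+(\kappa+\lambda)\rho}{\epsilon-i\eta-\lambda\rho},
\]
and a gap multiplies $\rho$ by $e^{-2\kappa t}$. If $|\rho|\le\eta/100$ before
a center, then after it $\rho$ lies within $1/(10\eta)$ of
$(\epsilon-i\eta)^{-1}$. In particular $|\rho|\le2/\eta$ and
$\mathrm{Im}\rho\ge2/(5\eta)$. In a sequential configuration the condition
$|\rho|\le\eta/100$ holds at the first center, and each interior gap restores
it. The same is true from the right. Equation (\ref{tau}) now gives
$\tau_j\asymp e^{-2t_j}/\eta^2$ for interior gaps and
$\tau_j\asymp e^{-2t_j}/\eta$ for end gaps. All of these are at least
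$e^{-X}/(C\eta)$. Equation (\ref{cut}) and integration over the energy yield
Eq.~(\ref{seq}).

\section{Mean tunnel transparency of the disordered barrier}

\textbf{A) Any fixed number $N$ of centers:} for fixed $N\ge1$ and large $L$,
uniformly in $0\le\eta\le1/L$,
\begin{equation}\label{fixedN}
\langle\mathcal R_\eta\rangle_N\asymp L^{-N}e^{-X_N},\qquad
X_N=\max\Big\{\frac LN,\ \frac{2L-(N-1)w}{N+1}\Big\},
\end{equation}
where $X_1=L$ for all $\eta$.

The condition $X\le x$ means that the end gaps are at most $x/2$ and the
interior gaps are at most $\min(x,(x+w)/2)$. These limits add up to $L$
exactly at $x=X_N$, and they then define the optimal chain. If $X\le X_N+u$,
no gap exceeds its optimal value by more than $u$. Since the sum of the gaps
is fixed, none falls short by more than $Nu$. Such configurations have volume
at most $Cu^N$. Summing Eq.~(\ref{gap}) over unit steps in $u$ gives the upper
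bound.

For the lower bound put $C_2=2C_1+4$. If $w\ge L/N-C_2$, take $N$ cells with
lengths in $[L/N-1,L/N]$ and energies with $|\epsilon|\le e^{-L/N}$. The
matrices (\ref{cell}) are bounded, so $\mathcal R_\eta\ge e^{-L/N}/C$ on a
volume $2^{-N}$. If $w<L/N-C_2$, the optimal chain has interior gaps and end
gaps
\begin{equation}\label{opt}
t^*=\frac{L+w}{N+1},\qquad t_0=t_N=t^*-\frac w2,
\end{equation}
with $t^*-w\ge C_2/2$. It stays sequential, with $X\le X_N+4$, when each
center is moved by at most $1$. Equation (\ref{seq}) completes the proof.

At $\eta=0$ the result holds for the whole integral (\ref{Tin}), at fixed $T$
and $E\ne E_0$, provided that $\kappa>1/N$ on $I$. Indeed, for
$|\epsilon|>1/L$ we have $\mathcal I\le CL$, and Eq.~(\ref{momN}) with
$\sigma$ close to $1$ makes these energies negligible. The case $N=2$,
$\eta=0$ reproduces the factor $L^{-2}e^{-L/2}$ of Ref.~\cite{Lev}.
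Scattering becomes important at $\eta\sim e^{-L/N}$. Above this rate the
exponential dependence on length is the factor $e^{-2L/(N+1)}$ of Glazman and
Matveev \cite{GM}.

\medskip
\textbf{B) Poisson ensemble, one phonon event:} let $\eta=0$, and fix $T$ and
$E\ne E_0$. Uniformly in $L$,
\begin{equation}\label{main}
-\ln\langle\mathcal T_{\rm in}(E)\rangle
=\frac1c\,\Phi(c^2L)+O\big((1+c^2L)\Lambda\big),\qquad
\Phi(\ell)=\min_{s>-1/2}\Big[(1+s)\ell+\frac{\ln(1+2s)}s\Big].
\end{equation}

The substitution $\nu=cs$ shows that the main term is $cL+\mathcal F(c/2)$. By
Eq.~(\ref{F}), a change of the argument of $\mathcal F$ by $O(c^2\Lambda)$
stays within the stated error.

To bound $\langle\mathcal T_{\rm in}\rangle$ from above, use $W\le C$ and
split the energy integral at $|\epsilon|=c^4$. For $|\epsilon|\ge c^4$ take
$\sigma=1/5$ in Eq.~(\ref{mom}). Then $c\mathcal I\le Cc^{1/5}$, so
$\langle\mathcal T_0\rangle\le Ce^{-cL-\nu_0L}$ with $\nu_0=\min_I\kappa/5$.
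This is small enough, because the choice $\nu=\nu_0$ gives
$\mathcal F(c/2)\le\nu_0L+C\Lambda$.

For $|\epsilon|=e^{-y}<c^4$ take $\sigma_0=1/2$ and
\[
\sigma=\nu(y+C_0,b_2),\qquad b_2=\frac{c/2}{1-(C_0+1)c}.
\]
Since $y>4\Lambda$, we have $|\sigma|\le1/2$. By Eq.~(\ref{nu}),
$c\mathcal I=1-c$. Also $|\kappa\sigma-\sigma|\le c^4$ and
$|dE'|\le Ce^{-y}dy$. After the shift $y+C_0\to y$, these energies contribute
at most
\[
\frac Cc\,e^{-cL+c^4L}\int_0^\infty e^{-y-L\nu(y,b_2)}dy .
\]
The integrand is at most $\min(e^{-\mathcal F(b_2)},e^{-y+b_2L})$. By
Eq.~(\ref{F}) the integral is then at most
$(1+1/b_2+b_2L)\,e^{-\mathcal F(b_2)}$. Since $b_2=c/2+O(c^2)$, the upper
bound follows.

For the lower bound, let $y_*$ be the minimizer for $\mathcal F(b_1)$ and put
$y=y_*+3D+1$. Integrate Eq.~(\ref{chain}) over $|\epsilon|\le e^{-y}$, where
$W\ge1/C$. As $\nu(y-2D,b_1)\le\nu(y_*,b_1)$, we find
\[
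-\ln\langle\mathcal T_{\rm in}\rangle\le
cL+\mathcal F(b_1)+cy+C(\Lambda+c^2L).
\]
Here $cy\le C(1+c^2L)$ by Eq.~(\ref{F}), and $b_1=c/2+O(c^2\Lambda)$. In the
remaining case $L<D+1$, the empty barrier alone contributes $e^{-C\Lambda}$.
This proves Eq.~(\ref{main}). The same formula holds for
$\langle\mathcal R_0\rangle$, since narrowing the window costs at most a
factor $CL$.

The limiting forms of $\Phi$ are $\sqrt{2\ell\ln(1/\ell)}\,(1+o(1))$ for
$\ell\to0$ and $\ell/2+2\ln\ell+O(1)$ for $\ell\to\infty$. The minima lie at
$s^2\simeq\ln(1/\ell)/2\ell$ and at $1+2s\simeq4/\ell$, respectively. The
relative error in Eq.~(\ref{main}) therefore vanishes whenever $c\to0$ and
$L/\Lambda\to\infty$. In particular,
\begin{equation}\label{limits}
-\ln\langle\mathcal T_{\rm in}\rangle\simeq
\begin{cases}
\sqrt{2L\ln(1/c^2L)},&\Lambda\ll L\ll c^{-2},\\[2pt]
cL/2,&L\gg c^{-2}.
\end{cases}
\end{equation}

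At fixed $\omega/T$ the last term of Eq.~(\ref{old}) is subleading, and that
estimate agrees with Eq.~(\ref{main}) only for $\ln L\ll\Lambda$. For
$L=c^{-p}$ with $0<p<2$ the true exponent is smaller by the factor
$\sqrt{1-p/2}$, and for $p>2$ by the factor $1/2$. The reason is that the
cells of a transparent chain need not have equal lengths. In a thick barrier
the resulting phase volume cancels half of the Poisson exponent $cL$.

\medskip
\textbf{C) Energy interval of inelastic dominance:} fix $E\ne E_0$ in the
interior of $I$, and keep $\eta=0$. Let $c\to0$, $L/\Lambda\to\infty$ and
$TL\to\vartheta\in(0,\infty]$. Then
\begin{equation}\label{rates}
-\frac{\ln\langle\mathcal T_0(E)\rangle}L\to\kappa(E),\qquad
-\frac{\ln\langle\mathcal T_{\rm in}(E)\rangle}L\to
\min\Big\{\kappa(E),\frac{(E_0-E)_+}\vartheta\Big\}.
\end{equation}
Since $\kappa^2=1+E_0-E$, the inelastic mean is exponentially larger than the
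elastic one exactly when $E>E_0-\triangle E$, where
\begin{equation}\label{edge}
\triangle E=\frac\vartheta2\Big(\vartheta+\sqrt{\vartheta^2+4}\Big).
\end{equation}

We prove the first limit uniformly for $|E-E_0|\ge\delta$. There $\mathcal I$
is bounded for each $\sigma<1$, so Eq.~(\ref{mom}) gives
$\langle\mathcal T_0\rangle\le Ce^{-\sigma\kappa L}$. The opposite bound comes
from a resonant state in the middle of the barrier, a mechanism familiar from
Refs.~\cite{Azbel,Pendry}. Fix an integer $n>\max_I\kappa$. Two groups of $n$
coincident centers at a distance $d$ have
\[
(\hat B^n\hat G(d)\hat B^n)_{11}
=(1-n/\kappa)^2e^{\kappa d}-(n/\kappa)^2e^{-\kappa d}.
\]
This is negative at $d=0$ and positive at some fixed $d$, uniformly on $I$.
Place the groups in a central segment of fixed length, with transfer matrix
$\hat M$. The element $M_{11}$ is a Lipschitz function of the $2n$ positions,
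so its change of sign survives small independent displacements of the centers.
Integrating first over $d$, we find that $|M_{11}|\le e^{-\kappa L}$ on a
volume of at least $e^{-\kappa L}/C$. If the rest of the barrier is empty,
then $\|\hat S\|\le C$ on this set. Hence
$\langle\mathcal T_0\rangle\ge C^{-1}c^{2n}e^{-(\kappa+c)L}$, as required.

For the second limit use Eq.~(\ref{W}). The resonant energies of part B give a
contribution with rate $(E_0-E)_+/\vartheta$, because $\Phi(c^2L)/c=o(L)$.
Energies slightly below $E$ give rates arbitrarily close to $\kappa(E)$. No
other energies do better. For $E>E_0$ this is clear, since the claimed rate is
zero, so let $E<E_0$. For $E'\ge E_0-\delta$ the factor $W$ alone gives a rate
of at least $(E_0-E-\delta)/\vartheta$. For $E'\le E$ we have
$\kappa(E')\ge\kappa(E)$. In between, the rate is at least
$\kappa(E')+(E'-E)/\vartheta$. This function is concave, so it is smallest at
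an endpoint. Letting $\delta\to0$ proves Eq.~(\ref{rates}).

Equation (\ref{edge}) states that $\triangle E=TL\kappa$, with $\kappa$ taken
at the edge. The scale $TL\kappa$ also enters the estimate of
Ref.~\cite{Lev}. Its coefficient is set by rare clusters, which raise the mean
elastic transparency from the clean value $e^{-2\kappa L}$ to $e^{-\kappa L}$.
On the emission side there is no thermal edge.

\medskip
\textbf{D) Poisson ensemble, repeated scattering:} let $c\to0$ with
$\Lambda\ll L\ll c^{-2}$. Put $A=\frac12\ln(1/c^2L)$ and $y_0=\sqrt{LA}$, and
suppose that $w/y_0\to\xi\in[0,\infty]$. Then
\begin{equation}\label{cross}
-\frac{\ln\langle\mathcal R_\eta\rangle}{y_0}\to
\min_{x>0}\Big[\max(x,2x-\xi)+\frac1x\Big]=
\begin{cases}
2,&\xi\ge1,\\
\xi+1/\xi,&1/\sqrt2\le\xi\le1,\\
2\sqrt2-\xi,&\xi\le1/\sqrt2 .
\end{cases}
\end{equation}
In addition, for every thickness and $\eta>0$,
\begin{equation}\label{hop}
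-\ln\langle\mathcal R_\eta\rangle
=\frac1c\,\Phi_{\rm s}(c^2L)+O(w+\Lambda+\ln L),\qquad
\Phi_{\rm s}(\ell)=\min_{s>-1}\Big[(1+s)\ell+\frac{2\ln(1+s)}s\Big].
\end{equation}

Both statements rest on the distribution of the largest gap. The probability
$\Pi(L)$ that $Y\le y$ equals $1$ for $L\le y$. For $L>y$ it obeys
$\Pi(L)=\int_0^yce^{-ct}\,\Pi(L-t)\,dt$. The function $e^{-\gamma L}$ with
$\gamma=c+\nu(y,c)>0$ solves the same equation. The kernel is positive and has
mass less than one, so comparison on $[0,y]$ gives
\[
e^{-\gamma L}\le\Pi(L)\le e^{-\gamma(L-y)}.
\]
Equation (\ref{nu}) implies $\gamma ye^{-\gamma y}=cye^{-cy}$, with $\gamma y$
and $cy$ on opposite sides of $1$. Hence $\gamma y\le C\Lambda$ for $y\ge1$.
Using the best $y$ for a lower bound, and summing over integer $y\le L+1$ for
an upper bound, we obtain
\begin{equation}\label{Sigma}
e^{-\Sigma_w}\le\langle e^{-\chi(Y)}\rangle\le Le^{-\Sigma_w+C\Lambda},\qquad
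\Sigma_w=\min_y\,[\chi(y)+cL+L\nu(y,c)].
\end{equation}
Since $X\ge\chi(Y)$, Eq.~(\ref{gap}) gives
$\langle\mathcal R_\eta\rangle\le Le^{-\Sigma_w+C\Lambda}$.

Now $\Sigma_0=\Phi_{\rm s}(c^2L)/c$ and $\Sigma_w\ge\Sigma_0-w$, which proves
one half of Eq.~(\ref{hop}). For the other half, apply the lower bound of
Eq.~(\ref{gap}) on the event $N\le L^2$, and use Eq.~(\ref{Sigma}) with $w=0$.
The excluded event has probability at most $e^{2cL-L^2}$. This is negligible,
because $\langle e^{-2Y}\rangle\ge e^{-2L}$.

In the regime of Eq.~(\ref{cross}) we have $A\to\infty$, and $\Lambda$,
$\ln L$ and $cL$ are all $o(y_0)$. For $y=xy_0$ and $b\asymp c$,
Eq.~(\ref{nu}) gives $\nu y\simeq\ln(1/by)\simeq A$. Thus $L\nu\simeq y_0/x$,
uniformly for $x$ in compact subsets of $(0,\infty)$. Very small and very
large $x$ are excluded from the minimum by the monotonicity of $\nu$ and
$\chi$. So $\Sigma_w/y_0$ tends to the minimum in Eq.~(\ref{cross}), which
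bounds $\langle\mathcal R_\eta\rangle$ from above.

By continuity it remains to attain the value of the bracket in
Eq.~(\ref{cross}) for each $x\ne\xi$. If $x<\xi$, integrate Eq.~(\ref{chain})
with $y=xy_0$ over $|\epsilon|\le e^{-y}$. This gives the value $x+1/x$. If
$x>\xi$, take the chain (\ref{opt}) with $N\simeq L/xy_0\to\infty$, so that
$t^*\simeq xy_0$. Move each center by at most $\delta y_0$. For small $\delta$
these configurations are sequential and have
$X\le(2x-\xi+4\delta+o(1))y_0$. Their probability is
\[
e^{-cL}(2c\delta y_0)^N=\exp[-(1+o(1))\,y_0/x].
\]
Equation (\ref{seq}) and the limit $\delta\to0$ give the value $2x-\xi+1/x$.
This proves Eq.~(\ref{cross}).

For $\xi\ge1$ the optimal chain is coherent, and for $\xi<1/\sqrt2$ it is
sequential. In the whole intermediate range its spacing is locked to $w$. The
disorder average then selects the chains whose bandwidth equals the scattering
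rate, to exponential accuracy. Equation (\ref{hop}) derives from the wave
equation the largest-gap rule used in hopping theories \cite{Kurk,RR}. Its
limiting forms are $\Phi_{\rm s}\simeq2\sqrt{\ell\ln(1/\ell)}$ for $\ell\to0$
and $\Phi_{\rm s}\simeq2\ln\ell$ for $\ell\to\infty$. Comparison with $\Phi$
shows that scattering at a fixed rate lowers the mean resonant transparency
for $\Lambda\ll L\ll c^{-2}$ and raises it for $L\gg c^{-2}$.

\medskip
In summary, the exponent of the mean one-phonon transparency of a dilute
barrier is given at all thicknesses by one explicit function of $c^2L$, and
the inelastic channel prevails above the edge (\ref{edge}). With repeated
scattering, the resonant transparency is known up to a constant for each $N$,
and its Poisson average passes through the three regimes of
Eq.~(\ref{cross}). These results concern a single electron in one dimension,
with phonons described by Eq.~(\ref{Tin}) and by probes. One region remains
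undetermined. For $L\gtrsim c^{-2}$ and exponentially weak but nonzero
scattering, $w\gtrsim\Phi_{\rm s}(c^2L)/c$, our upper and lower bounds do not
coincide.

\begin{thebibliography}{99}
\bibitem{LK} I. M. Lifshitz and V. Ya. Kirpichenkov, Sov. Phys. JETP
\textbf{50}, 499 (1979).
\bibitem{LGP} I. M. Lifshitz, S. A. Gredeskul, and L. A. Pastur,
\emph{Introduction to the Theory of Disordered Systems} (Wiley, New York,
1988).
\bibitem{Lev} A. Levchenko, \emph{Inelastic quantum tunneling through
disordered potential barrier}, arXiv:cond-mat/0407494.
\bibitem{MP} A. V. Marchenko and L. A. Pastur, Theor. Math. Phys.
\textbf{68}, 929 (1986).
\bibitem{MMP} A. V. Marchenko, S. A. Molchanov, and L. A. Pastur, Theor. Math.
Phys. \textbf{81}, 1096 (1989).
\bibitem{FPY} V. Freilikher, M. Pustilnik, and I. Yurkevich, Phys. Rev. B
\textbf{53}, 7413 (1996).
\bibitem{Luck} J. M. Luck, J. Phys. A \textbf{37}, 259 (2004).
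\bibitem{Texier} C. Texier, J. Stat. Phys. \textbf{181}, 990 (2020).
\bibitem{GS} L. I. Glazman and R. I. Shekhter, Sov. Phys. JETP \textbf{67},
163 (1988).
\bibitem{WJW} N. S. Wingreen, K. W. Jacobsen, and J. W. Wilkins, Phys. Rev.
Lett. \textbf{61}, 1396 (1988).
\bibitem{PH} M. Pollak and J. J. Hauser, Phys. Rev. Lett. \textbf{31}, 1304
(1973).
\bibitem{Kurk} J. Kurkij\"arvi, Phys. Rev. B \textbf{8}, 922 (1973).
\bibitem{GM} L. I. Glazman and K. A. Matveev, Sov. Phys. JETP \textbf{67},
1276 (1988).
\bibitem{RR} M. E. Raikh and I. M. Ruzin, in \emph{Mesoscopic Phenomena in
Solids}, edited by B. L. Altshuler, P. A. Lee, and R. A. Webb (North-Holland,
Amsterdam, 1991).
\bibitem{But} M. B\"uttiker, Phys. Rev. B \textbf{33}, 3020 (1986).
\bibitem{DP} J. L. D'Amato and H. M. Pastawski, Phys. Rev. B \textbf{41},
7411 (1990).
\bibitem{STB} J. S\'anchez Fern\'an, J. Tworzyd{\l}o, and C. W. J. Beenakker,
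arXiv:2605.22701.
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157},
245 (1993).
\bibitem{Azbel} M. Ya. Azbel, Solid State Commun. \textbf{45}, 527 (1983).
\bibitem{Pendry} J. B. Pendry, Adv. Phys. \textbf{43}, 461 (1994).
\end{thebibliography}

\end{document}
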